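# Periodic monopoles and difference modules without curvature decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki classified periodic monopoles of GCK type by polystable parabolic difference modules. We prove that the decay of the curvature, which is assumed in his theorem, is automatic. In fact, the correspondence applies to every periodic monopole with Dirac type singularities for which the construction of a difference module makes sense. For monopoles with algebraic scattering data, we also weaken the logarithmic bound on the Higgs field to $o(|w|^{-1/2}e^{2\pi|w|/(\mathsf cT)})$, where $T$ is the period and $\mathsf c$ is the Coxeter number of the structure group. This rate is optimal for every non-trivial compact connected group.

## 1. Introduction

### 1.1. Periodic monopoles

Let $T>0$ and $S^1_T=\mathbb R/T\mathbb Z$. Let $\mathcal M=S^1_T\times\mathbb C$, with the flat metric and coordinates $(t,w)$, $w=x+\sqrt{-1}y$. Fix a finite subset $Z\subset\mathcal M$, and let $d_P$ denote the distance from $P\in Z$.

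A monopole $(E,h,\nabla,\phi)$ on $\mathcal M\setminus Z$ consists of a Hermitian bundle of rank $r$, a unitary connection and an anti-Hermitian endomorphism such that $F(\nabla)=\ast\nabla\phi$. Following [Mo], it is *of GCK type* if the points of $Z$ are Dirac type singularities and
$$
F(\nabla)\to0,\qquad |\phi|=O(\log|w|)\qquad(|w|\to\infty).
$$

For a closed connected subgroup $K\subset U(r)$, a *$K$-monopole* is a solution on a principal $K$-bundle. We attribute to it the properties of the associated monopole of rank $r$. Let $\mathsf c$ be the largest Coxeter number of a simple factor of $K$, with $\mathsf c=1$ for a torus. Thus $\mathsf c=r$ for $U(r)$ and $SU(r)$. We put
$$
\kappa=\frac{2\pi}{\mathsf c\,T}.
$$

The parallel transport of $\nabla_t-\sqrt{-1}\phi$ is holomorphic in $w$. Around the circle it gives the monodromy $M(w)$. Across a point of $Z$ it gives the scattering map, which is defined over a punctured disc. We say that the *scattering data are algebraic* if the scattering maps are meromorphic at the punctures and the characteristic polynomial of $M(w)$ is meromorphic at $w=\infty$.

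### 1.2. Previous works

Periodic monopoles were introduced by Cherkis and Kapustin [CK1, CK2]. Their classification uses the following construction from [Mo, §1.6.2]. For $\lambda\in\mathbb C$, put
$$
t_1=t+\operatorname{Im}(\lambda\bar w),\qquad \beta_1=(1+|\lambda|^2)w+2\sqrt{-1}\lambda t_1 .
$$
There are oriented orthonormal coordinates $(t_0,\beta_0)$ with $\beta_1=(1+|\lambda|^2)\beta_0$. A section of $E$ is *$\lambda$-mini-holomorphic* if it is annihilated by $\nabla_{t_0}-\sqrt{-1}\phi$ and $\nabla_{\bar\beta_0}$. Adding the circle $H^\lambda_\infty=\{\beta_1=\infty\}$ compactifies $\mathcal M$. The $\lambda$-mini-holomorphic sections of locally polynomial growth along $H^\lambda_\infty$ form a sheaf $\mathcal P^h\mathcal E^\lambda$. It is a module over the sheaf $\mathcal O(\ast H^\lambda_\infty)$ of functions which are locally holomorphic functions of $\beta_1$, meromorphic at $\infty$. The difference module is obtained from this sheaf when it is locally free.

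Let $\mathcal D^\lambda_Z$ be the tensor category of parabolic $2\sqrt{-1}\lambda T$-difference modules whose weights at finite places are prescribed by $Z$ [Mo, §4.1]. We use the following two theorems.

**Theorem A** (Mochizuki [Mo, Theorem 9.1.2, Corollary 9.1.4, Propositions 7.2.1 and 9.3.1, §4.1.3, §7.5]). *For a monopole of GCK type and any $\lambda$, the sheaf $\mathcal P^h\mathcal E^\lambda$ is locally free. Together with its filtrations by growth order, it defines an object of $\mathcal D^\lambda_Z$. This gives a bijection between the isomorphism classes of monopoles of GCK type and of polystable objects of degree $0$. The construction is compatible with direct sums, tensor products and duals. Irreducible monopoles correspond to stable objects, and stable objects of degree $0$ satisfy Schur's lemma.*

**Theorem B** (Mochizuki and Yoshino [MY, Theorems 1.1 and 1.2]). *For an isolated singularity $P=(0,0)$, the following are equivalent.*

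- *$P$ is of Dirac type.*
- *$|\phi|=O(d_P^{-1})$.*
- *Every holomorphic section of $E$ or $E^\vee$ over a small disc in $\{t=\pm\epsilon\}$, extended by scattering, is $O(d_P^{-\ell})$ on $\{\pm t\ge0\}$ for some $\ell$.*

*In this case the scattering map at $P$ is meromorphic.*

Theorem B removes the curvature hypothesis at finite points. At infinity, two criteria for GCK type are proved in [Mo]. In §6.2.6 the logarithmic bound is replaced by algebraicity of the spectral curve, while $F(\nabla)\to0$ is kept. In §7.4 the metric is assumed to be strongly adapted to a good filtered bundle. Theorem 1.1 below weakens both.

For a compact Riemann surface $\Sigma$, the correspondence on $S^1\times\Sigma$ is due to Charbonneau and Hurtubise [CH], and to Smith [Sm] for general groups. Elliott and Pestun [EP] treat general groups with a framing at infinity. Curvature decay for finite energy monopoles on $\mathbb R^3$ is studied in [JT, CS]. Periodic monopoles usually have infinite energy.

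### 1.3. Characterizations of GCK type

We write $\Delta=\partial_t^2+\partial_x^2+\partial_y^2$. The function $|\phi|$ is subharmonic, so $\Delta|\phi|$ is a non-negative measure.

**Theorem 1.1.** *For a $K$-monopole on $\mathcal M\setminus Z$, the following conditions are equivalent.*

- **(a)** *It is of GCK type.*
- **(b)** *$|\phi|=O(d_P^{-1})$ at each $P\in Z$, and $|\phi|=O(\log|w|)$ at infinity.*
- **(c)** *It has finite flux, i.e., $\int_{\mathcal M\setminus Z}\Delta|\phi|<\infty$.*
- **(d)** *The scattering data are algebraic, $|\phi|=o(d_P^{-2})$ at each $P\in Z$, and*
$$
\liminf_{\rho\to\infty}\ \rho^{1/2}e^{-\kappa\rho}\max_{|w|=\rho}|\phi|=0 .
$$
- **(e)** *The points of $Z$ are of Dirac type, and $\mathcal P^h\mathcal E^\lambda$ is locally free for at least one $\lambda$.*
- **(f)** *The points of $Z$ are of Dirac type, and for large $R$*
$$
\liminf_{\rho\to\infty}\frac1{\log\rho}\int_{R<|w|<\rho}|F(\nabla)|^2<\infty .
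$$

### 1.4. Kobayashi–Hitchin correspondences

Let $G$ be the complexification of $K$. As in Simpson's treatment of principal Higgs bundles [Si2, §6], a *parabolic difference $G$-module* means a $\mathbb C$-linear tensor functor $\operatorname{Rep}(G)\to\mathcal D^\lambda_Z$. We call it polystable of degree $0$ if its value on the faithful representation $\mathbb C^r$ is so.

**Theorem 1.2.** *For any $\lambda\in\mathbb C$, Mochizuki's construction gives a bijection between the isomorphism classes of:*

- *monopoles of finite flux on $\mathcal M\setminus Z$;*
- *polystable objects of degree $0$ in $\mathcal D^\lambda_Z$.*

*Likewise, $K$-monopoles of finite flux correspond bijectively to polystable parabolic difference $G$-modules of degree $0$. Finite flux may be replaced by any of the conditions in Theorem 1.1.*

The existence of the monopoles comes from Theorem A. The new analytic content is Theorem 1.1, and the passage to general $K$ is a Tannakian argument.

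### 1.5. Optimality

In Simpson's theory [Si1], tameness is a condition on the spectral curve alone. One would therefore hope that algebraic scattering data suffice for GCK type. This is false, and the growth rates in Theorem 1.1 are the best possible.

**Theorem 1.3.**

1. *For every non-trivial $K$ there is a smooth $K$-monopole on $\mathcal M$ such that $M(w)$ has constant characteristic polynomial and $\rho^{1/2}e^{-\kappa\rho}\max_{|w|=\rho}|\phi|$ has a finite positive limit.*
2. *The bound $o(d_P^{-2})$ in* (d) *cannot be replaced by $O(d_P^{-2})$.*
3. *For every increasing function $\omega\ge1$ tending to infinity, there is a smooth monopole of rank $2$ on $\mathcal M$ with $|\phi|=O(\omega(|w|)\log|w|)$ which is not of GCK type.*

### 1.6. Outline

In §3 we show that curvature forces the eigenvalues of the Higgs field to vary by a definite amount. Partial sums of these eigenvalues are subharmonic, and logarithmic growth excludes such variation near infinity. The separation of $\nabla\phi$ into longitudinal and transverse parts is familiar from [JT] and [Mo, §6.3].

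In §4 we prove a non-abelian Wirtinger inequality with the constant $\kappa$, by unfolding a loop in the Weyl chamber along the walls. For $U(r)$ this resembles the use of Eulerian tours for metric graphs [KN]. In §5 we deduce an analogue of Simpson's main estimate and study conditions (d) and (e). Theorems 1.1 and 1.2 are proved in §6, and Theorem 1.3 in §7.

## 2. Preliminaries

### 2.1. Notation

We put $\psi=-\sqrt{-1}\phi$ and $\xi=\nabla\psi$, and use Hilbert–Schmidt norms. Thus $|\xi|=|F(\nabla)|$. The letters $C$ and $c$ denote positive constants which may change from line to line. The Bogomolny equation implies (see [Mo, §6.3.2])
$$
\sum_b\nabla_b^2\psi=0,\qquad
\sum_b\nabla_b^2\xi_a=[\psi,[\psi,\xi_a]]+4\sqrt{-1}\,[\xi_{a+1},\xi_{a+2}],
$$
where the indices run cyclically over $t,x,y$. Hence
$$
\Delta|\psi|^2=2|\xi|^2,\qquad
\Delta|\xi|^2\ge2\bigl|[\psi,\xi]\bigr|^2-C|\xi|^3. \tag{2.1}
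$$

Set $\mathcal B(R)=S^1_T\times\{|w|>R\}$. Local statements at infinity concern objects on some $\mathcal B(R_0)$, and we fix $R>\max\{R_0,3\}$. The mean of a function $u$ over $S^1_T\times\{|w|=\rho\}$ is denoted by $\bar u(\rho)$. Balls $B_\delta(q)$ are taken in the universal cover $\mathbb R^3$.

### 2.2. Subharmonic functions

**Lemma 2.1.** *Let $u$ be continuous and subharmonic on $\mathcal B(R_0)$. Then $\Delta u$ has finite mass on $\mathcal B(R)$ if and only if $\liminf\bar u(\rho)/\log\rho<\infty$. If $u\ge0$, this is also equivalent to $u=O(\log|w|)$.*

*If $u\geq0$ is continuous and subharmonic on a punctured neighbourhood of $P$, then $\Delta u$ has finite mass near $P$ if and only if $u=O(d_P^{-1})$.*

**Proof.** The mean $\bar u$ is a convex function of $\log\rho$. The increment of its slope is $(2\pi T)^{-1}$ times the mass of $\Delta u$ on the corresponding region. So the first two conditions both say that the slope is bounded above, or equivalently $\bar u\le C\log\rho$.

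If $u\ge0$, apply the mean value inequality to the ball of radius $|w|/2$ around $(t,w)$. This ball covers each point of $\mathcal M$ at most $O(|w|)$ times, so the integral of $u$ over it is $O(|w|^3\log|w|)$. This gives the pointwise bound.

Near $P$, use the convexity of the spherical mean in $d_P^{-1}$, and balls of radius $d_P/2$. ∎

### 2.3. Eigenvalues of the Higgs field

Let $\mu_1\ge\dots\ge\mu_r$ be the eigenvalues of $\psi$, and put $u_k=\mu_1+\dots+\mu_k$. They are locally Lipschitz. Let $\xi_{ij}$ denote the entries of $\xi$ in an orthonormal eigenbasis of $\psi$.

**Lemma 2.2.** *The functions $|\psi|$ and $u_k$ are subharmonic. As measures,*
$$
\sum_k\Delta u_k\ \ge\sum_{\mu_i\ne\mu_j}\frac{|\xi_{ij}|^2}{|\mu_i-\mu_j|}. \tag{2.2}
$$
*Almost everywhere,*
$$
\sum_{\mu_i=\mu_j}|\xi_{ij}|^2=\sum_i|d\mu_i|^2. \tag{2.3}
$$

**Proof.** For a smooth conjugation-invariant function $f$ on Hermitian matrices, the equation $\sum_b\nabla_b^2\psi=0$ gives
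$$
\Delta f(\psi)=\sum_a\operatorname{Hess}f(\xi_a,\xi_a).
$$
The norm and the sum of the $k$ largest eigenvalues are invariant and convex. Mollifying them by a radial kernel proves subharmonicity.

On the open set $\{\mu_k>\mu_{k+1}\}$, the function $u_k$ is smooth. There the second order perturbation formula gives
$$
\Delta u_k=2\sum_{i\le k<j}\frac{|\xi_{ij}|^2}{\mu_i-\mu_j}.
$$
On the complement, $\Delta u_k$ is a non-negative measure. If $\mu_i>\mu_j$, then $\mu_k>\mu_{k+1}$ for some $i\le k<j$. This proves (2.2).

Consider a point at which all $\mu_i$ are differentiable. By first order perturbation theory, the numbers $\partial_a\mu_i$ belonging to one eigenspace of $\psi$ are the eigenvalues of the compression of $\xi_a$ to that eigenspace. This proves (2.3). ∎

### 2.4. Mini-holomorphic sections

The next two lemmas are stated for $\lambda=0$. They hold for every $\lambda$ by a rotation of the coordinates.

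**Lemma 2.3.** *Let $s$ be a nowhere vanishing mini-holomorphic section, and let $\perp$ denote the component orthogonal to $s$. Then*
$$
\partial_t\log|s|=-\frac{h(\psi s,s)}{|s|^2},\qquad
\Delta\log|s|=2\,\frac{|(\psi s)^\perp|^2+|(\nabla_xs)^\perp|^2}{|s|^2}.
$$

**Proof.** We have $\nabla_ts=-\psi s$ and $\nabla_ys=\sqrt{-1}\nabla_xs$. The first formula follows. Moreover,
$$
\nabla_t^2s=\psi^2s-\xi_ts,\qquad(\nabla_x^2+\nabla_y^2)s=-\sqrt{-1}F_{xy}s=\xi_ts .
$$
Hence
$$
\Delta|s|^2=4\bigl(|\psi s|^2+|\nabla_xs|^2\bigr),\qquad
\bigl|d|s|^2\bigr|^2=4\bigl(h(\psi s,s)^2+|h(\nabla_xs,s)|^2\bigr),
$$
which gives the second formula. ∎

**Lemma 2.4.** *Let $s_1,\dots,s_r$ be a mini-holomorphic frame on $B_\delta(q)$, and put $f_k=\log|s_1\wedge\dots\wedge s_k|$. Then $f_r$ is harmonic, and*
$$
|\psi(q)|\le C(r,\delta)\Bigl(1+\sum_k\int_{B_\delta(q)}|f_k|\Bigr).
$$

**Proof.** Let $\psi_{ij}$ be the entries of $\psi$ in the Gram–Schmidt orthonormalization of the frame. Lemma 2.3, applied to the monopole $\bigwedge^kE$, shows that $f_r$ is harmonic and that
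$$
\partial_tf_k=-\sum_{i\le k}\psi_{ii},\qquad\Delta f_k\ge2\sum_{i\le k<j}|\psi_{ij}|^2 .
$$
Therefore $|\psi|\le C\bigl(1+\sum_k(|df_k|+\Delta f_k)\bigr)$. For a subharmonic function $f$, a cut-off function and the Riesz decomposition give
$$
\int_{B_{\delta/2}}(|df|+\Delta f)\le C\int_{B_\delta}|f|.
$$
It remains to apply the mean value inequality to $|\psi|$. ∎

## 3. Curvature decay

### 3.1. Statement

**Theorem 3.1.** *If a monopole on $\mathcal B(R_0)$ satisfies $|\phi|=O(\log|w|)$, then $F(\nabla)\to0$ as $|w|\to\infty$.*

### 3.2. Normalized balls

We call $B_\delta(q)$ *normalized* if $|\xi(q)|=\delta^{-2}$ and $|\xi|\le4\delta^{-2}$ on the ball. The following point selection is standard.

**Lemma 3.2.** *Suppose that the monopole is defined near the closure of $B_{2D}(p)$ and that $|\xi(p)|\ge D^{-2}$. Then $B_{2D}(p)$ contains a normalized ball of radius at most $D$.*

**Proof.** Put $p_0=p$ and $\delta_n=|\xi(p_n)|^{-1/2}$. If $B_{\delta_n}(p_n)$ is not normalized, it contains a point $p_{n+1}$ with $\delta_{n+1}<\delta_n/2$. All these balls lie in $B_{2D}(p)$, where $\xi$ is bounded. So the procedure stops. ∎

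The next lemma needs no bound on $\psi$ and no separation of its eigenvalues.

**Lemma 3.3.** *There is $\epsilon>0$, depending only on $r$, such that every normalized ball satisfies*
$$
\int_{B_{\delta/2}(q)}|\xi|^2\ge\epsilon\,\delta^{-1},\qquad
\sum_k\int_{B_\delta(q)}|du_k|\ge\epsilon\,\delta .
$$

**Proof.** Rescale the coordinates by $\delta$ and multiply the Higgs field by $\delta$. This reduces the claim to $\delta=1$ and $q=0$.

By (2.1), $\Delta|\xi|^2\ge2|[\psi,\xi]|^2-C$ on $B_1$. Thus $|\xi(p)|^2+C|p|^2$ is subharmonic. The mean value inequality on a small fixed ball gives $\int_{B_{1/2}}|\xi|^2\ge c$. Integration against a cut-off function gives $\int_{B_{1/2}}|[\psi,\xi]|^2\le C$.

Let $A\ge1$. Split $\sum_{i,j}|\xi_{ij}|^2$ into three parts, according as $|\mu_i-\mu_j|$ is zero, lies in $(0,A]$, or exceeds $A$. Since $|d\mu_i|\le4$, Lemma 2.2 yields the inequality of measures
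$$
|\xi|^2\le8\sum_k|du_k|+A\sum_k\Delta u_k+A^{-2}\bigl|[\psi,\xi]\bigr|^2 .
$$
By integration against a cut-off function, the mass of $\Delta u_k$ on $B_{1/2}$ is at most $C\int_{B_1}|du_k|$. Hence
$$
c\le CA\sum_k\int_{B_1}|du_k|+CA^{-2}.
$$
Choose $A$ so that the last term is at most $c/2$. ∎

We record a known type of estimate for use in §7.

**Corollary 3.4.** *If $|\psi|\le A$ on $B_3(p)$, then $|\xi(p)|\le C(r)(1+A^2)$.*

**Proof.** We may assume $|\xi(p)|\ge1$. Lemma 3.2 gives a normalized ball $B_\delta(q)\subset B_2(p)$ with $|\xi(p)|\le\delta^{-2}$. The first formula in (2.1) implies $\int_{B_{\delta/2}(q)}|\xi|^2\le CA^2\delta$. Lemma 3.3 then gives $\delta^{-2}\le CA^2$. ∎

### 3.3. Gradients of subharmonic functions

**Lemma 3.5.** *Let $u$ be locally Lipschitz and subharmonic on $\mathcal B(R_0)$, with $|u|=O(\log|w|)$. For every $D>0$,*
$$
\sup_{0<\delta\le D}\ \frac1\delta\int_{B_\delta(q)}|du|\longrightarrow0\qquad(|w(q)|\to\infty).
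$$

**Proof.** Put $L=|w(q)|/2$, and let $m(L)$ be the mass of $\Delta u$ on $\mathcal B(L)$. By Lemma 2.1, $m(L)\to0$. Let $\nu$ be the lift of $\Delta u$, restricted to $B_L(q)$. Counting sheets gives
$$
\nu(B_s(q))\le(1+2s/T)\,m(L)\qquad(s>0). \tag{3.1}
$$
On $B_L(q)$ write $u=H-\mathcal N$, where $H$ is harmonic and
$$
\mathcal N(p)=\int\frac{d\nu(p')}{4\pi|p-p'|}.
$$
The mean of $\mathcal N$ over $B_L(q)$ is at most $CL^{-1}\nu(B_L(q))\le Cm(L)$. So the mean of $|H|$ is $O(\log L)$, and $|dH|=O(L^{-1}\log L)$ on $B_{L/2}(q)$.

For $\delta\le D$ we have
$$
\int_{B_\delta(q)}\frac{dp}{|p-p'|^2}\le C\min\Bigl\{\delta,\frac{\delta^3}{|p'-q|^2}\Bigr\}\le\frac{C(D)\,\delta}{(1+|p'-q|)^2}.
$$
Integrate against $\nu$, using (3.1) on dyadic shells. We obtain $\int_{B_\delta(q)}|d\mathcal N|\le C\delta\,m(L)$. The supremum in the lemma is therefore $O(m(L)+L^{-1}\log L)$. ∎

### 3.4. Proof of Theorem 3.1

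Suppose that $|\xi(p_n)|\ge D^{-2}$ for some $D>0$ and a sequence $p_n\to\infty$. Lemma 3.2 gives normalized balls $B_{\delta_n}(q_n)$ with $\delta_n\le D$ and $q_n\to\infty$. Each $u_k$ satisfies the hypotheses of Lemma 3.5. Hence $\delta_n^{-1}\sum_k\int_{B_{\delta_n}(q_n)}|du_k|\to0$, contradicting Lemma 3.3. ∎

## 4. A Wirtinger inequality for bundles on a circle

### 4.1. Statement

Consider a principal $K$-bundle with a connection on $S^1_T$. Let $\psi$ be $\sqrt{-1}$ times a section of the adjoint bundle, acting on the associated bundle of rank $r$. Write $\|\cdot\|$ for the $L^2$-norm, and put
$$
N=\|\nabla_t\psi\|,\qquad S=\max_\gamma\bigl|\log|\gamma|\bigr|,
$$
where $\gamma$ runs over the eigenvalues of the monodromy of $\nabla_t+\psi$.

**Proposition 4.1.** *There is $C$, depending only on $T$ and $K\subset U(r)$, such that*
$$
\|\psi\|\le\kappa^{-1}N+C\bigl(1+N^{2/3}+S\bigr).
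$$

### 4.2. An isolated eigenvalue

**Lemma 4.2.** *Suppose that the largest eigenvalue $\mu(t)$ of $\psi$ is simple and everywhere exceeds the others by at least $d$, where $d\ge T^{-1}$ and $d^3\ge16N^2$. Then*
$$
\Bigl|\int_0^T\mu\,dt\Bigr|\le S+T^{1/2}N^{1/3}.
$$

**Proof.** Let $\Pi$ be the orthogonal projection onto the eigenline of $\mu$. Its derivative is off-diagonal and has operator norm at most $\beta:=|\nabla_t\psi|/d$.

Reversing $t$ replaces the monodromy by its inverse and does not change $S$. So we may consider the equation $\nabla_ts=\psi s$. Take a non-zero solution on $[0,\infty)$ with $s(0)$ in the image of $\Pi$. For $p=|\Pi s|$ and $q=|(1-\Pi)s|$,
$$
\bigl|\tfrac12(p^2)'-\mu p^2\bigr|\le\beta pq,\qquad\tfrac12(q^2)'\le(\mu-d)q^2+\beta pq .
$$
Put $z=q/p$. As long as $z\le1$, we have
$$
(z^2)'\le-2d\,z^2+4\beta z\le-d\,z^2+4\beta^2/d .
$$
Since $z(0)=0$ and $\beta$ is periodic,
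$$
z(t)^2\le\frac4d\int_0^te^{-d(t-\tau)}\beta(\tau)^2\,d\tau\le\frac{4N^2}{d^3(1-e^{-dT})}\le\frac12 .
$$
By continuity, $z\le1$ for all $t\ge0$. It follows that $p\le|s|\le\sqrt2\,p$ and $|(\log p)'-\mu|\le\beta$.

By the Jordan decomposition of the monodromy, $n^{-1}\log|s(nT)|$ converges to a number of absolute value at most $S$. This number differs from $\int_0^T\mu\,dt$ by at most
$$
\int_0^T\beta\,dt\le T^{1/2}N/d\le T^{1/2}N^{1/3}.\qquad∎
$$

### 4.3. Proof of Proposition 4.1

Let $\mathfrak a$ be $\sqrt{-1}$ times the Lie algebra of a maximal torus of $K$. Choose simple roots $\alpha_j$, with reflections $\sigma_j$. Let $a(t)$ be the point of the closed positive chamber which is conjugate to $\psi(t)$. The chamber is isometric to the space of adjoint orbits. Hence $a$ is a Lipschitz loop with $|a|=|\psi|$ and $|a'|\le|\nabla_t\psi|$. Put
$$
d_j=\min_t\alpha_j(a(t)),\qquad\delta=T^{-1}+C_0N^{2/3},\qquad J=\{j\mid d_j\le\delta\},
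$$
where $C_0$ is a large constant depending on $K$. Let $\mathfrak a_J$ be the span of the coroots $\alpha_j^\vee$ $(j\in J)$, and let $\pi_J$ be the orthogonal projection onto $\mathfrak a_J^\perp$. In this proof a bar denotes the mean over $S^1_T$.

**Step 1: the distant walls.** For each $j$, fix an irreducible representation $V_j$ of $K$ whose highest weight $\varpi_j$ vanishes on the centre and is a positive multiple of the $j$-th fundamental weight. Every other weight of $V_j$ has the form $\varpi_j-\alpha_j-\sum_i n_i\alpha_i$ with $n_i\ge0$. So for $j\notin J$, the largest eigenvalue $\varpi_j(a)$ of $\psi$ on $V_j$ is simple, with gap at least $\delta$.

The representation $V_j$ occurs in a tensor product of copies of $\mathbb C^r$ and its dual. Thus the quantities $N$ and $S$ for $V_j$ are at most $CN$ and $CS$. For large $C_0$, Lemma 4.2 gives
$$
|\varpi_j(\bar a)|\le C(S+N^{1/3})\qquad(j\notin J).
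$$
For the differential $\chi$ of a fixed character of $K$, integration of the scalar equation gives $|\chi(\bar a)|\le CS$. The common kernel of these linear forms is $\mathfrak a_J$, and finitely many of them suffice. Therefore
$$
|\pi_J\bar a|\le C(S+N^{1/3}). \tag{4.1}
$$

**Step 2: unfolding along the other walls.** Choose $e\in\mathfrak a$ with $\alpha_j(e)=d_j$ for $j\in J$ and $|e|\le C\delta$. The loop $b=a-e$ meets the wall $\ker\alpha_j$ for each $j\in J$. Enumerate $J=\{j_1,\dots,j_m\}$ and choose
$$
0=\tau_0\le\tau_1\le\dots\le\tau_m\le\tau_{m+1}=T
$$
so that $\alpha_{j_k}(b(\tau_k))=0$ for $1\le k\le m$. Define
$$
\tilde b(t)=\sigma_{j_1}\cdots\sigma_{j_k}\,b(t)\qquad(\tau_k\le t\le\tau_{k+1},\ 0\le k\le m).
$$
This path is continuous, because $\sigma_{j_k}$ fixes $b(\tau_k)$. With $\sigma=\sigma_{j_1}\cdots\sigma_{j_m}$, it satisfies
$$
|\tilde b|=|b|,\qquad|\tilde b'|=|a'|,\qquad\pi_J\tilde b=\pi_Jb,\qquad\tilde b(T)=\sigma\tilde b(0).
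$$

On the span of each irreducible component of $J$, the element $\sigma$ is a Coxeter element. It has no eigenvalue $1$ there, and its order is the Coxeter number of the component [Hu, §3.16]. This number is one plus the height of the highest root [Hu, §3.20], so it is at most $\mathsf c$. Hence the eigenvalues of $\sigma$ on $\mathfrak a_J$ are $e^{\sqrt{-1}\vartheta}$ with $2\pi/\mathsf c\le|\vartheta|\le\pi$.

Expand the corresponding components of $\tilde b$ in the functions $e^{\sqrt{-1}(\vartheta+2\pi n)t/T}$, $n\in\mathbb Z$. All frequencies have absolute value at least $\kappa$. The same is true of the non-zero frequencies of the periodic function $\pi_J\tilde b$. Parseval's identity gives
$$
\|\tilde b-\pi_J\bar b\|\le\kappa^{-1}\|\tilde b'\|\le\kappa^{-1}N .
$$
Together with (4.1), this yields $\|a\|\le\kappa^{-1}N+C(\delta+S+N^{1/3})$, as required. ∎

## 5. Growth of the Higgs field

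### 5.1. The main estimate

For a $K$-monopole on $S^1_T\times\Omega$, with $\Omega\subset\mathbb C$ open, the quantities of §4.1 are functions of $w\in\Omega$. Put
$$
v(w)=\Bigl(1+\int_0^T|\psi(t,w)|^2\,dt\Bigr)^{1/2}.
$$

**Proposition 5.1.** *There are constants $C$ and $C_1$, depending only on $T$ and $K\subset U(r)$, such that*
$$
\Delta v\ \ge\ \kappa^2v-C(v^{2/3}+S)\ \ge\ \frac{\kappa^2}{4}\bigl(v-C_1(1+S)\bigr). \tag{5.1}
$$

**Proof.** By (2.1),
$$
v\Delta v+|dv|^2=N^2+\|\nabla_x\psi\|^2+\|\nabla_y\psi\|^2 .
$$
The Cauchy–Schwarz inequality bounds $|dv|^2$ by the sum of the last two terms. Thus
$$
\Delta v\ge N^2/v\ge2\kappa N-\kappa^2v .
$$
If $N\ge\kappa v$, the first inequality follows at once. Otherwise, Proposition 4.1 and $v\ge1$ give $N\ge\kappa v-C(v^{2/3}+S)$, and it follows again. The second inequality is Young's inequality. ∎

### 5.2. Algebraic spectral curves

**Theorem 5.2.** *Consider a $K$-monopole on $\mathcal B(R_0)$ such that the characteristic polynomial of $M(w)$ is meromorphic at infinity. Then either $|\phi|=O(\log|w|)$, or*
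$$
\liminf_{\rho\to\infty}\ \rho^{1/2}e^{-\kappa\rho}\max_{|w|=\rho}|\phi|>0 .
$$

**Proof.** The eigenvalues of $M(w)^{\pm1}$ grow at most polynomially, so $S=O(\log|w|)$. Let $V(\rho)$ be the mean of $v$ over $\{|w|=\rho\}$, and put $\mathcal L=\partial_\rho^2+\rho^{-1}\partial_\rho$. By (5.1), for large $A$ the function $\eta=V-A\log\rho$ satisfies
$$
\mathcal L\eta\ge\tfrac14\kappa^2\eta\quad(\rho\ge R),\qquad\eta(R)\le0 .
$$
If $\eta\le0$ everywhere, then $\overline{|\psi|}(\rho)=O(\log\rho)$, and Lemma 2.1 gives the first alternative.

Suppose that $\eta(\rho_1)>0$ for some $\rho_1>R$. Let $\theta$ solve $\mathcal L\theta=\frac14\kappa^2\theta$ with $\theta(R)=0$ and $\theta'(R)=1$. It is increasing, and hence asymptotic to a positive multiple of the modified Bessel function $I_0(\kappa\rho/2)$. The function $\rho(\eta'\theta-\eta\theta')$ is non-decreasing and is non-negative at $R$. So $\eta/\theta$ is non-decreasing. For large $\rho$ we obtain
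$$
V\ge c\,e^{\kappa\rho/3},\qquad V'>0 .
$$

We now use the first inequality in (5.1). By Jensen's inequality,
$$
\mathcal LV\ge\kappa^2V-C(V^{2/3}+\log\rho).
$$
Thus $Y=\rho^{1/2}V$ satisfies $Y''\ge(\kappa^2-\varepsilon)Y$, where
$$
\varepsilon=\frac1{4\rho^2}+C\bigl(V^{-1/3}+V^{-1}\log\rho\bigr)
$$
is positive and integrable at infinity. Since $Y'>0$ for large $\rho$,
$$
(Y'+\kappa Y)'\ge(\kappa-\varepsilon/\kappa)(Y'+\kappa Y).
$$
Integration gives $Y'+\kappa Y\ge c\,e^{\kappa\rho}$, and a second integration gives $Y\ge c\,e^{\kappa\rho}$. Because $V\le1+T^{1/2}\max_{|w|=\rho}|\phi|$, the second alternative holds. ∎

### 5.3. Meromorphic prolongation

The following is a converse to [Mo, Proposition 7.2.1].

**Proposition 5.3.** *If $\mathcal P^h\mathcal E^\lambda$ is locally free near $H^\lambda_\infty$ for some $\lambda$, then $|\phi|=O(\log|w|)$.*

**Proof.** We work on the $\mathbb Z$-cover, with coordinates $(t_1,w)$. The covering transformation is $(t_1,w)\mapsto(t_1+T,w)$. In these coordinates
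$$
\Delta=\Delta_w+\partial_{t_1}X,
$$
where $X$ is a constant real vector field.

Along the line $\mathbb R_{t_1}\times\{\infty\}$, the sheaf $\mathcal O(\ast H^\lambda_\infty)$ is constant, and its stalk is the field of meromorphic germs at $\beta_1=\infty$. So the restriction of $\mathcal P^h\mathcal E^\lambda$ to this line is locally constant, hence constant. For large $R_1$ and $\ell$, a basis gives a $\lambda$-mini-holomorphic frame $s_1,\dots,s_r$ on $\{|t_1|<3T,\ |w|>R_1\}$ with $|s_i|\le|w|^\ell$.

Define $f_k$ as in Lemma 2.4. The translate of the basis is another basis. Hence
$$
f_r(t_1+T,w)-f_r(t_1,w)=\log|g(\beta_1)|
$$
for a non-zero meromorphic germ $g$ at infinity.

For $a\in\{-T,0,T\}$, put $\Theta_a(w)=\int_a^{a+T}f_r\,dt_1$. Since $f_r$ is harmonic,
$$
\Delta_w\Theta_a=-\operatorname{Re}\Bigl(X(\beta_1)\,\frac{g'}{g}\bigl((1+|\lambda|^2)w+2\sqrt{-1}\lambda a\bigr)\Bigr).
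$$
The right side is the real part of a holomorphic function vanishing at infinity. Its mean over every large circle is therefore zero. So the mean of $\Theta_a$ over $\{|w|=\rho\}$ is affine in $\log\rho$.

We have $f_k\le k\ell\log|w|$ and $f_r\le f_k+(r-k)\ell\log|w|$. These imply $|f_k|\le2r\ell\log|w|-f_r$. Consequently
$$
\int_{\{-T\le t_1\le2T,\ \rho\le|w|\le4\rho\}}|f_k|=O(\rho^2\log\rho).
$$
Apply Lemma 2.4, with a small fixed radius, at every point of $\{0\le t_1\le T,\ 2\rho\le|w|\le3\rho\}$, and integrate over this fundamental domain. We obtain
$$
\int_{S^1_T\times\{2\rho\le|w|\le3\rho\}}|\psi|=O(\rho^2\log\rho).
$$
Thus $\liminf\overline{|\psi|}(\rho)/\log\rho<\infty$, and Lemma 2.1 applies. ∎

### 5.4. Singular points

The next statement is a small supplement to Theorem B.

**Proposition 5.4.** *If the scattering map at $P$ is meromorphic and $|\phi|=o(d_P^{-2})$, then $P$ is of Dirac type.*

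**Proof.** Put $P=(0,0)$ and $d=d_P$. By the elementary divisor theorem, there are mini-holomorphic frames $(s_i^\pm)$ near $P$, defined off the half-lines $\{w=0,\ \pm t\le0\}$, such that $s_i^-=w^{m_i}s_i^+$ with $m_i\in\mathbb Z$. The functions $\log(d\pm t)$ are harmonic on the same sets, and $(d+t)(d-t)=|w|^2$. By Lemma 2.3,
$$
f=\log|s_i^-|-\frac{m_i}2\log(d-t)=\log|s_i^+|+\frac{m_i}2\log(d+t)
$$
is subharmonic on a punctured neighbourhood of $P$.

We have
$$
\bigl|\partial_t\log|s_i^\pm|\bigr|\le|\psi|,\qquad
\int_{|t|}^\infty\frac{d\tau}{\tau^2+|w|^2}\le\frac{\pi}{2d}.
$$
So $\log|s_i^\pm|=o(d^{-1})$ on $\{\pm t\ge0\}$, and therefore $f=o(d^{-1})$. Apply the maximum principle to $f-\epsilon/d$ and let $\epsilon\to0$. It follows that $f$ is bounded above.

Hence $|s_i^\pm|=O(d^{-|m_i|/2})$ on $\{\pm t\ge0\}$. The same argument applies to $E^\vee$, and we conclude by Theorem B. ∎

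## 6. Global periodic monopoles

### 6.1. Proof of Theorem 1.1

The equivalence of (a) and (b) follows from Theorems 3.1 and B. The equivalence of (b) and (c) is Lemma 2.1, applied to $|\psi|$.

Suppose (b). Then $M(w)$ grows at most polynomially, and the scattering maps are meromorphic by Theorem B. So (d) holds. Conversely, (d) implies (b) by Theorem 5.2, Proposition 5.4 and Theorem B.

Theorem A shows that (a) implies (e). Proposition 5.3 and Theorem B show that (e) implies (b).

Under (b), the mean $\overline{|\psi|^2}$ is convex in $\log\rho$ and is $O((\log\rho)^2)$. Its slope is therefore $O(\log\rho)$. By (2.1), this gives (f). Conversely, the Cauchy–Schwarz inequality gives
$$
\overline{|\psi|}(\rho)-\overline{|\psi|}(R)\le C\int_{R<|w|<\rho}\frac{|\xi|}{|w|}\le C\Bigl(\log\rho\int_{R<|w|<\rho}|\xi|^2\Bigr)^{1/2}.
$$
Thus (f) implies (b), by Lemma 2.1 and Theorem B. ∎

### 6.2. Proof of Theorem 1.2

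The first assertion follows from Theorems 1.1 and A. We prove the assertion for $K$.

Let $\mathbf{Mon}$ be the category of monopoles of finite flux on $\mathcal M\setminus Z$. Its morphisms are the parallel bundle maps commuting with the Higgs fields. It is a semisimple tensor category, and isomorphic objects are unitarily isomorphic by polar decomposition.

Parallel maps have constant norm, so Mochizuki's construction is a tensor functor $\mathbf{Mon}\to\mathcal D^\lambda_Z$. By Theorem A and Schur's lemma it is fully faithful. Its essential image consists of the polystable objects of degree $0$. Every irreducible representation of $G$ is a summand of a tensor product of copies of $\mathbb C^r$ and its dual. Hence polystable parabolic difference $G$-modules of degree $0$ are equivalent to tensor functors $\mathcal F:\operatorname{Rep}(G)\to\mathbf{Mon}$. A $K$-monopole of finite flux defines such a functor, by condition (b).

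Conversely, let $\mathcal F$ be given. For $p\in\mathcal M\setminus Z$, the tensor isomorphisms from the forgetful functor to the fibre functor $\mathcal F_p$ form a $G$-torsor $Q_p$ [DM, Theorem 3.2]. Parallel transports and the maps $\exp(s\phi)$, $s\in\mathbb R$, are tensor isomorphisms of fibre functors. Fix $p$ and $q\in Q_p$. The composites of these maps which begin and end at $p$ form a subgroup $\Gamma\subset G$.

The group $\Gamma$ preserves a Hermitian metric on $\mathbb C^r$, so it is relatively compact. After changing $q$, we have $\Gamma\subset K$. The parallel translates of $qK$ then form a principal $K$-bundle, to which the connection and the Higgs field reduce. This $K$-monopole induces $\mathcal F$. Its metric on $\mathcal F(\mathbb C^r)$ and the original metric are both parallel, hence mutually bounded. So it satisfies (b).

For uniqueness, two $K$-monopoles inducing $\mathcal F$ arise in this way from points $q$ and $qg$, with $\Gamma\subset K$ and $g^{-1}\Gamma g\subset K$. Write $g=e^Yk$ with $Y\in\sqrt{-1}\operatorname{Lie}(K)$ and $k\in K$. For $\gamma\in\Gamma$, the element $e^{-Y}\gamma e^Y$ is fixed by the Cartan involution. Thus $\gamma$ commutes with $e^{2Y}$, and hence with $e^Y$. So $e^Y$ extends to a parallel automorphism of $Q$ preserving $\phi$. It carries the first $K$-bundle to the second. ∎

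## 7. Examples

We prove Theorem 1.3.

### 7.1. Monopoles induced by harmonic functions

For a harmonic function $U$ with values in $\mathfrak a$, put
$$
\nabla=d+\sqrt{-1}\,(U_y\,dx-U_x\,dy),\qquad\phi=\sqrt{-1}\,U_t. \tag{7.1}
$$
Direct differentiation shows that this is a monopole. Moreover,
$$
\nabla_t-\sqrt{-1}\phi=e^{-U}\circ\partial_t\circ e^U,\qquad\nabla_{\bar w}=e^{-U}\circ\partial_{\bar w}\circ e^U .
$$

Let $\sigma$ be a Coxeter element of $K$, with a lift $\dot\sigma\in K$. For a torus take $\sigma=1$. There is a non-zero $\zeta\in\mathfrak a\otimes\mathbb C$ with $\sigma\zeta=e^{2\pi\sqrt{-1}/\mathsf c}\zeta$ [Hu, §3.17]. The function
$$
U(t,w)=I_0(\kappa|w|)\operatorname{Re}\bigl(e^{\sqrt{-1}\kappa t}\zeta\bigr)
$$
is harmonic on $\mathbb R^3$ and satisfies $U(t+T,w)=\sigma U(t,w)$. Gluing by $\dot\sigma$, we obtain from (7.1) a smooth $K$-monopole on $\mathcal M$.

The complex gauge transformation $e^U$ identifies its mini-holomorphic bundle at $\lambda=0$ with that of a flat monopole. In particular, the characteristic polynomial of $M(w)$ is constant. On the other hand, $\max_{|w|=\rho}|\phi|$ is a positive multiple of
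$$
I_0(\kappa\rho)\sim(2\pi\kappa\rho)^{-1/2}e^{\kappa\rho}.
$$
This proves part 1.

For part 2, take $K=U(1)$, and let $U$ be the Green function of $\mathcal M$ with pole at $P=(0,0)$ and logarithmic growth. Then (7.1) has trivial scattering data and bounded Higgs field at infinity. Near $P$ we have $|\phi|=c|t|d_P^{-3}+O(1)$, so $P$ is not of Dirac type. The local form of this example appears in [MY].

### 7.2. Monopoles of almost logarithmic growth

Choose $a_1\ge2$ and $a_{j+1}\ge2a_j$ with $\omega(a_j)\ge j$. Put
$$
Q_n(w)=\prod_{j\le n}\Bigl(1-\frac w{a_j}\Bigr),\qquad
\Lambda(\rho)=\sum_{j\ge1}\log\Bigl(1+\frac\rho{a_j}\Bigr).
$$
The function $\Lambda$ is concave, and
$$
0\le\Lambda'\le1,\qquad\Lambda(\rho)\le\omega(\rho)\log(1+\rho)+2 .
$$
Hence $\Lambda_1(w)=\Lambda\bigl(\sqrt{1+|w|^2}\bigr)$ satisfies $\Delta\Lambda_1\le2$.

By [Mo, §9.5], for each $n\geq1$ there is a smooth monopole of GCK type and rank $2$ on $\mathcal M$ with $\det M=1$ and $\operatorname{Tr}M=Q_n$. Denote its quantities by $\psi_n$, $v_n$ and $S_n$. We have
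$$
S_n\le\log(1+|Q_n|)\le\log2+\Lambda_1 .
$$
By (5.1) for $K=U(2)$, there is $C_2$, independent of $n$, such that $\eta_n=v_n-C_1\Lambda_1-C_2$ satisfies $\Delta\eta_n\ge\frac14\kappa^2\eta_n$ on $\mathbb C$.

For fixed $n$ we have $v_n=O(\log|w|)$. So for any $\epsilon>0$, the function $\eta_n-\epsilon I_0(\kappa|w|/2)$ tends to $-\infty$, and it cannot have a positive maximum. Hence $\eta_n\le0$. The mean value inequality for $|\psi_n|^2$ now gives
$$
|\psi_n(t,w)|\le C\bigl(1+\Lambda(|w|)\bigr),
$$
with $C$ independent of $n$.

By Corollary 3.4, the curvatures are locally uniformly bounded. By Uhlenbeck's compactness theorem [Uh] and elliptic regularity, a subsequence converges modulo gauge, smoothly on compact sets, to a monopole on $\mathcal M$. The limit satisfies $|\phi|=O(\omega(|w|)\log|w|)$. The trace of its monodromy is the transcendental entire function $\prod_j(1-w/a_j)$, so it is not of GCK type. This proves part 3. ∎
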